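\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\H{\mathcal H}
\def\HB{\bar{\mathcal H}}
\def\X{\mathcal X}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\KB{\bar{\mathcal K}}
\def\V{\mathcal V}
\def\N{\mathcal N}
\def\fh{\mathfrak h}
\def\RE{\mathbb R}
\def\vp{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\par\noindent}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Singular perturbations by a regularized Green identity]
{Singular Perturbations of Abstract Wave Equations
by a Regularized Green Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the skew-adjoint generator of the abstract wave system
$\dot\phi=C_2\phi+\psi$, $\dot\psi=C_1\psi-B^2\phi$. To a singular trace
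map $\tau$ and a positive operator $\Theta$, Posilicano associated a
skew-adjoint perturbation $W_\Theta$ of $W$ on an enlarged energy space.
We give a short, self-contained proof of his theorem. The mollifier that
regularizes $\tau$ commutes with $W$, and this yields a Green identity
from which the adjoint of $W_\Theta$ is read off. The Kre\u\i n
resolvent formula and, when $C_1=C_2=0$, the properties of the associated
perturbation of $-B^2$ follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}
Let $B$ be an injective self-adjoint operator on a Hilbert space $\H_0$,
and let $C_1$, $C_2$ be skew-symmetric operators which are suitably
bounded by $B$ and commute with $B$ and with each other. The system
$$
\dot\phi=C_2\phi+\psi\,,\qquad \dot\psi=C_1\psi-B^2\phi
$$
is generated by a skew-adjoint operator $W$ on the space $\H_C$ of states
of finite energy. Take a trace map $\tau$, with values in a Hilbert space
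$\fh$, which is not continuous in the energy norm, and a positive operator
$\Theta$ on $\fh$. Posilicano \cite[Theorem 4.11]{P3} constructed a
skew-adjoint operator $W_\Theta$, on a space
$\H_\Theta\simeq\H_C\oplus\fh$, which agrees with $W$ on the regular
states with $\tau\phi=0$. Its domain is determined by the boundary
condition
$$
\bar\tau\phi_0=\Theta\zeta_\phi\,.
$$
Here $\phi_0$ is the regular part of the field, $\zeta_\phi$ is the
coefficient of its singular part, and $\bar\tau=\lim\tau J_\nu$ is the
extension of $\tau$ defined by a mollifier $J_\nu$. The model case is the
wave equation in $\RE^3$ with a point source, at rest \cite{BNP} or in
uniform motion.

The proof in \cite{P3}, the only one we know, begins with a candidate for
the resolvent. It establishes a symmetry of the Kre\u\i n function
$\Gamma_\Theta(\lambda)$ by an infrared limit followed by the removal of
the mollifier (Lemma 4.6 there). It takes the invertibility of
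$\Gamma_\Theta(\lambda)$ and the resolvent identity from \cite{P1}. It
then recovers the domain and the action of the operator from the
resolvent, and shows that they do not depend on $\lambda$. This leaves two
questions:\p
1. Why is the condition $\bar\tau\phi_0=\Theta\zeta_\phi$ symmetric?\p
2. Can skew-adjointness be seen from the operator itself?\p
The answer to the first is that $WJ_\nu$ is bounded and skew-adjoint. If
the equations for two singular states are each tested against the
mollification of the other state, the terms containing $W$ cancel for
every $\nu$, and the limit is a Green identity. With this identity the
adjoint is computed in a few lines, which answers the second question.
None of the steps listed above is needed, and no result of
\cite{P1,P2,P3} is used.

The material is arranged as follows.\p
{\it -- Section 2.} We write $W$ in energy coordinates, where it is a
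matrix with commuting entries acting on a single scale of Hilbert
spaces.\p
{\it -- Section 3.} We prove the Green identity (Lemma \ref{green}), the
skew-adjointness (Theorem \ref{skew}), the resolvent formula (Theorem
\ref{res}) and the main result (Theorem \ref{main}). These give Theorems
3.4, 3.6, 4.7, 4.8 and 4.11 of \cite{P3} together. The operators and
formulae, and the idea of adjoining the variable $\zeta_\phi$, are those
of \cite{P3}; a similar enlargement is classical for boundary conditions
containing the eigenvalue (see \cite{CDR}). Testing with mollifiers goes
back to Friedrichs \cite{F}, and the passage from a Green identity to
maximality is the usual argument of the boundary triple theory of Bruk and
Kochubei \cite{Br,Ko}. The closest earlier work is the boundary triple for
singular perturbations in \cite{P2}. Its boundary map is the trace taken
after subtracting a fixed Green operator. To apply it here one would still
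have to show that this map differs from $\bar\tau$ by a symmetric term,
which is the difficulty met in \cite[Lemma 4.6]{P3}.\p
{\it -- Section 4.} For $C_1=C_2=0$ the operator $W_\Theta$ is an
off-diagonal matrix formed by a closed operator and minus its adjoint, as
in the systems of \cite{PSTW}. From this we obtain
\cite[Theorem 3.7]{P3}.\p
{\it -- Section 5.} Example 1 checks the hypotheses for the moving source
by a parity argument. Example 2 shows that one side assertion in
\cite{P3}, the density of $D(W)\cap D(W_\Theta)$, can fail if $\tau$ is
not onto. This point and two tacit conventions of \cite{P3} are discussed
in Remark \ref{compare}.

\section{Abstract wave equations}
Let $\H_k$, $k\in\mathbb Z$, be the scale of Hilbert spaces with norms
$\|f\|_k:=\|(1+B^2)^{k/2}f\|_0$. Scalar products and the pairings of
$\H_k$ with $\H_{-k}$ are written $\la\cdot,\cdot\ra$ and are antilinear
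in the first entry. Let $\HB_1$ be the completion of $\H_1$ in the norm
$\|B\cdot\|_0$. Then $B$ extends to bounded maps $\H_{k+1}\to\H_k$ and to
a unitary map $\HB_1\to\H_0$. We use the same letter for an operator and
its continuous extensions. Put $\HB_2:=\{\phi\in\HB_1: B\phi\in\H_1\}$,
with norm $\|B\phi\|_1$.

Let $\V:=\H_0+\HB_1$, the two spaces being glued along $\H_1$; that is,
$\V$ is the quotient of $\H_0\times\HB_1$ by $\{(f,-f):f\in\H_1\}$. The
map $B:\V\to\H_{-1}$ is bijective. It is injective because $f\in\H_0$ and
$Bf\in\H_0$ imply $f\in\H_1$. It is onto because
$\H_{-1}=(B^2+1)\H_1\subseteq B\H_0+\H_0$.

Let $C_1,C_2:\H_1\to\H_0$ be skew-symmetric, and assume\smallskip\p
H.1) $\|C_j\phi\|_0\le c_j\|B\phi\|_0$ on $\H_1$, with $c_1c_2<1$;\p
H.2) $C_j\H_2\subseteq\H_1$, and $B$, $C_1$, $C_2$ commute pairwise on
$\H_2$.\smallskip\p
By H.1, $C_j=K_jB$ with $\|K_j\|\le c_j$. By H.2, $BK_j=K_jB$ on $B\H_2$,
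which is a core for $B$. So $K_j$ commutes with $B$ and acts boundedly on
every $\H_k$. Since $B$ and $B^2$ have dense ranges, $K_j^*=-K_j$ and
$K_1K_2=K_2K_1$. Hence $1+K_1K_2\ge 1-c_1c_2>0$, and we can set
$$
B_C:=(B^2+C_1C_2)^{1/2}=(1+K_1K_2)^{1/2}\sgn(B)\,B\,,\qquad C:=C_1+C_2\,.
$$
All these operators commute and extend as $B$ does. Moreover
$B_C:\V\to\H_{-1}$ is a bijection taking $\HB_1$ onto $\H_0$ and $\HB_2$
onto $\H_1$. Its inverse is denoted by $B_C^{-1}$.

We describe a state $x=(\phi,\psi)\in\V\times\H_{-1}$ also by its
{\it energy coordinates}, written in square brackets:
$$
x=[u,\vp]\,,\qquad u:=B_C\phi\,,\quad \vp:=\psi+C_2\phi\,.
$$
Let $\X_k:=\{[u,\vp]:u,\vp\in\H_k\}\simeq\H_k\oplus\H_k$. Then
$$
\X_{-1}=\V\times\H_{-1}\,,\qquad \X_0=\HB_1\times\H_0\,,\qquad
\X_1=\HB_2\times\H_1\,.
$$
The space $\X_0$, with squared norm
$\|B_C\phi\|_0^2+\|\psi+C_2\phi\|_0^2$, is the energy space $\H_C$.
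Define
$$
W:\X_0\to\X_{-1}\,,\qquad
W(\phi,\psi):=(C_2\phi+\psi,\,C_1\psi-B^2\phi)\,.
$$
The {\it wave operator} is the restriction of $W$ to $D(W):=\X_1$. From
now on $\lambda$ is real and non-zero.

\begin{lemma}\label{free}
One has $W[u,\vp]=[B_C\vp,\,C\vp-B_Cu]$. For $k=0,-1$ the map
$\lambda-W:\X_{k+1}\to\X_k$ is an isomorphism, with inverse
$$
R(\lambda)\begin{bmatrix}\lambda-C&B_C\\-B_C&\lambda\end{bmatrix}\,,
\qquad R(\lambda):=(B_C^2-\lambda C+\lambda^2)^{-1}\,.
$$
The wave operator is skew-adjoint in $\X_0$, and
$\la z,Wx\ra=-\la Wz,x\ra$ for $z\in\X_1$, $x\in\X_0$.
\end{lemma}
\begin{proof}
The first formula follows from
$C_1\psi-B^2\phi+C_2\vp=C\vp-B_C^2\phi$. As observed in
\cite[Lemma 4.1]{P3}, $E:=\lambda C(B_C^2+\lambda^2)^{-1}$ is bounded and
skew-adjoint, so $1-E$ is invertible. Since $E$ commutes with $B$, the
operator $B_C^2-\lambda C+\lambda^2=(1-E)(B_C^2+\lambda^2)$ is an
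isomorphism $\H_{k+2}\to\H_k$ for all $k$. Cramer's rule now inverts
$\lambda-W$. The matrix of $W$ is skew-symmetric on $\X_1$, and the last
two claims follow.
\end{proof}

\section{Singular perturbations of abstract wave equations}
Let $\tau:\HB_2\to\fh$ be bounded, and let $\tau^*:\fh\to\H_{-2}$ be the
adjoint of its restriction to $\H_2$. Let $\Theta$ be a bounded, positive,
injective self-adjoint operator on $\fh$, and let $\fh_\Theta$ be the
completion of $\fh$ for
$\la\zeta,\xi\ra_\Theta:=\la\Theta\zeta,\xi\ra$. Since
$\|\Theta\zeta\|^2\le\|\Theta\|\,\|\zeta\|_\Theta^2$, the operator
$\Theta$ extends to a bounded map $\fh_\Theta\to\fh$. The formula for
$\la\zeta,\xi\ra_\Theta$ remains valid for $\zeta\in\fh_\Theta$,
$\xi\in\fh$, so the extension is injective. We assume\smallskip\p
H.3) $\Ran\tau+\Theta\fh=\fh$;\p
H.4) $\tau^*\xi\in\H_{-1}$ only for $\xi=0$.\smallskip\p
Put $\sigma:=\tau B_C^{-1}:\H_1\to\fh$, and define $L:\X_1\to\fh$ by
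$Lx:=\tau\phi=\sigma u$. Then $\tau^*=B_C\sigma^*$ and
$L^*\xi=[\sigma^*\xi,0]\in\X_{-1}$, so H.4 gives
\begin{equation}\label{sing}
L^*\xi\in\X_0\quad\Longrightarrow\quad\xi=0\,.
\end{equation}
Let $\D$ be the set of $x\in\X_0$ such that
\begin{equation}\label{D}
Wx=y_x+L^*\xi_x\qquad\text{for some } y_x\in\X_0\,,\ \xi_x\in\fh\,.
\end{equation}
By \eqref{sing}, $y_x$ and $\xi_x$ are unique. To describe $\D$ we set
$$
g_\lambda:=R(\lambda)\sigma^*:\fh\to\H_1\,,\qquad
G_C(\lambda):=B_Cg_\lambda=(\tau R(-\lambda))^*:\fh\to\H_0\,.
$$

\begin{lemma}\label{dom}
$\D$ consists of the vectors
$x=x_\lambda+[Cg_\lambda\xi,\,B_Cg_\lambda\xi]$ with $x_\lambda\in\X_1$
and $\xi\in\fh$. For such a vector
$$
\xi_x=\xi\,,\qquad y_x=Wx_\lambda-\lambda[(\lambda-C)g_\lambda\xi,\,0]\,.
$$
\end{lemma}
\begin{proof}
One has
$$
W[Cg_\lambda\xi,\,B_Cg_\lambda\xi]=[B_C^2g_\lambda\xi,\,0]
=L^*\xi-\lambda[(\lambda-C)g_\lambda\xi,\,0]\,.
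$$
Conversely, if $x\in\D$ and $x_\lambda$ is defined using $\xi=\xi_x$, then
$(\lambda-W)x_\lambda\in\X_0$. So $x_\lambda\in\X_1$ by Lemma \ref{free}.
\end{proof}

Fix self-adjoint operators $J_\nu$, $\nu>0$, on $\H_0$ which map $\H_0$
boundedly into $\H_1$, commute on $\H_1$ with $B_C$ and $C$, and tend
strongly to $1$ as $\nu\downarrow0$. An example is $(1+\nu B^2)^{-1}$.
They extend to $\HB_1$ as $B_C^{-1}J_\nu B_C$, and they act on $\X_0$ by
$J_\nu[u,\vp]:=[J_\nu u,J_\nu\vp]$. For $x=(\phi,\psi)\in\X_0$ put
$$
\bar Lx:=\bar\tau\phi:=\lim_{\nu\downarrow0}\tau J_\nu\phi
=\lim_{\nu\downarrow0}LJ_\nu x
$$
whenever the limit exists in $\fh$. If $x\in\X_1$, then $J_\nu x\to x$ in
$\X_1$, so $\bar L$ extends $L$. The last hypothesis is\smallskip\p
H.5) $\Ran(B_C^{-1}Cg_\lambda)\subseteq D(\bar\tau)$ for some
$\lambda$.\smallskip\p
By Lemma \ref{dom}, it says exactly that $\bar L$ is defined on all of
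$\D$. We assume H.1--H.5 from here on.

In the Hilbert space $\X_0\oplus\fh_\Theta$ define, on
$D(T):=\D\times\fh_\Theta$,
$$
T(x,\zeta):=(y_x,\xi_x)\,,\qquad
\tau_\Theta(x,\zeta):=\bar Lx-\Theta\zeta\,.
$$
The operator $T$ extends the skew-adjoint operator $\tilde W:=W\oplus0$,
with $D(\tilde W)=\X_1\oplus\fh_\Theta$. By H.3, the restriction of
$\tau_\Theta$ to $D(\tilde W)$ is a bounded map onto $\fh$. Let
$\N_\Theta$ be its kernel.

\begin{lemma}\label{green}
For $X=(x,\zeta)$ and $X'=(x',\zeta')$ in $D(T)$,
$$
\la TX',X\ra+\la X',TX\ra
=-\la\tau_\Theta X',\xi_x\ra-\la\xi_{x'},\tau_\Theta X\ra\,.
$$
\end{lemma}
\begin{proof}
Equation \eqref{D} means that
\begin{equation}\label{weak}
\la Wz,x\ra+\la z,y_x\ra+\la Lz,\xi_x\ra=0
\qquad\text{for all } z\in\X_1\,.
\end{equation}
Take $z=J_\nu x'$, and add the complex conjugate of the same equation with
$x$ and $x'$ exchanged. The operator $WJ_\nu$ is bounded and skew-adjoint,
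because $J_\nu$ is self-adjoint and commutes with $W$ on $\X_1$. Hence the
two terms containing $W$ cancel. Letting $\nu\downarrow0$ we get
$$
\la y_{x'},x\ra+\la x',y_x\ra=-\la\bar Lx',\xi_x\ra-\la\xi_{x'},\bar Lx\ra\,.
$$
Now add $\la\xi_{x'},\Theta\zeta\ra+\la\Theta\zeta',\xi_x\ra$ to both
sides.
\end{proof}

\begin{theorem}\label{skew}
The set $\N_\Theta$ is dense, and the restriction $\tilde W_\Theta$ of $T$
to $\Ker\tau_\Theta$ is a skew-adjoint extension of
$\tilde W|_{\N_\Theta}$.
\end{theorem}
\begin{proof}
Let $X=(x,\zeta)$ and $Y=(y,\eta)$ in $\X_0\oplus\fh_\Theta$ be such that
the continuous functional
$$
D(\tilde W)\ni X'\longmapsto\la\tilde WX',X\ra+\la X',Y\ra
$$
vanishes on $\N_\Theta$. By the open mapping theorem it factors through
the surjection $\tau_\Theta$, so it equals $-\la\tau_\Theta X',\xi\ra$ for
some $\xi\in\fh$. The choice $X'=(0,\zeta')$ gives $\eta=\xi$. The choice
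$X'=(z,0)$ gives \eqref{weak} with $y_x=y$, $\xi_x=\xi$. Thus $X\in D(T)$
and $TX=Y$.

Taking $X=0$ shows that only $Y=0$ is orthogonal to $\N_\Theta$. So
$\tilde W_\Theta$ is densely defined, and it is skew-symmetric by Lemma
\ref{green}.

Now take $X\in D(\tilde W_\Theta^*)$ and $Y=-\tilde W_\Theta^*X$. Then
$TX=Y$, and Lemma \ref{green} gives $\la\xi_{x'},\tau_\Theta X\ra=0$ for
all $X'\in\Ker\tau_\Theta$. Here $\xi_{x'}$ is arbitrary. Indeed, it takes
every value on $D(T)$ by Lemma \ref{dom}, and adding a suitable element of
$D(\tilde W)$ makes $\tau_\Theta X'$ vanish without changing $\xi_{x'}$.
Hence $\tau_\Theta X=0$, that is, $X\in D(\tilde W_\Theta)$.
\end{proof}

For the resolvent we put
$\breve G_\Theta(\lambda):=\tau_\Theta(\lambda-\tilde W)^{-1}$ and
\begin{align*}
G_\Theta(\lambda)\xi&:=\big((\lambda-W)^{-1}L^*\xi,\,-\lambda^{-1}\xi\big)
=\big([(\lambda-C)g_\lambda\xi,\,-G_C(\lambda)\xi],\,-\lambda^{-1}\xi\big)\,,\\
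\Gamma_\Theta(\lambda)&:=-\tau_\Theta G_\Theta(\lambda)
=-\bar\tau B_C^{-1}(\lambda-C)g_\lambda-\lambda^{-1}\Theta\,.
\end{align*}

\begin{theorem}\label{res}
$\Gamma_\Theta(\lambda)$ is bounded and boundedly invertible, and
$$
(\lambda-\tilde W_\Theta)^{-1}=(\lambda-\tilde W)^{-1}
+G_\Theta(\lambda)\Gamma_\Theta(\lambda)^{-1}\breve G_\Theta(\lambda)\,.
$$
\end{theorem}
\begin{proof}
By \eqref{D}, the equation $(\lambda-T)(x,\zeta)=F=(f,h)$ reads
$(\lambda-W)x=f-L^*\xi_x$, $\lambda\zeta=h+\xi_x$. Its solutions are
therefore
$$
(\lambda-\tilde W)^{-1}F+G_\Theta(\lambda)\eta\,,\qquad
\eta=-\xi_x\in\fh\ \text{ arbitrary}.
$$
Such a solution lies in $\Ker\tau_\Theta$ if and only if
$\Gamma_\Theta(\lambda)\eta=\breve G_\Theta(\lambda)F$. By Theorem
\ref{skew} this holds for exactly one $\eta$, and
$\breve G_\Theta(\lambda)$ is onto. So $\Gamma_\Theta(\lambda)$ is
bijective. It is bounded, being a strong limit of bounded operators.
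\end{proof}

It remains to regard $\zeta$ as the singular part of the state. Put
$$
G_C:=B_C^{-1}\sigma^*
=G_C(\lambda)+\lambda B_C^{-1}(\lambda-C)g_\lambda:\fh\to\V\,;
$$
the two expressions agree because they have the same image under $B_C$.
In the original coordinates $L^*\zeta=(G_C\zeta,-C_2G_C\zeta)$. By
\eqref{sing}, the map $U(x,\zeta):=x+L^*\zeta$ is injective on
$\X_0\times\fh$. Its range consists of the states
$$
(\phi,\psi)=(\phi_0+G_C\zeta_\phi,\ \psi_0-C_2G_C\zeta_\phi)\,,\qquad
(\phi_0,\psi_0)\in\H_C\,,\quad\zeta_\phi\in\fh\,.
$$
Let $\H_\Theta$ be this space with the squared norm
$\|(\phi_0,\psi_0)\|_{\H_C}^2+\|\zeta_\phi\|_\Theta^2$. If $\Theta$ has no
bounded inverse we complete it, which amounts to allowing
$\zeta_\phi\in\fh_\Theta$. Then $U:\X_0\oplus\fh_\Theta\to\H_\Theta$ is
unitary.

\begin{theorem}\label{main}
Assume {\rm H.1--H.5}. Let $D(W_\Theta)$ be the set of
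$(\phi,\psi)\in\H_\Theta$ such that $\bar\tau\phi_0=\Theta\zeta_\phi$ and
\begin{align*}
\phi_0&=\phi_\lambda+B_C^{-1}CB_C^{-1}G_C(\lambda)\zeta_\psi\,,\\
\psi_0&=\psi_\lambda+(1-C_2B_C^{-1}CB_C^{-1})G_C(\lambda)\zeta_\psi
\end{align*}
for some $\phi_\lambda\in\HB_2$, $\psi_\lambda\in\H_1$,
$\zeta_\psi\in\fh$. This set does not depend on $\lambda$, and
$$
W_\Theta(\phi,\psi):=(C_2\phi_0+\psi_0,\ C_1\psi_0-B^2\phi_0)
$$
is skew-adjoint in $\H_\Theta$. It agrees with $W$ on
$$
D(W)\cap D(W_\Theta)=\Ker\tau\times\H_1\,.
$$
The latter set is dense in $\H_C$ if and only if the closure of $\Ran L^*$
in $\X_{-1}$ meets $\X_0$ only in $0$. This is always so when $\tau$ is
onto.
\end{theorem}
\begin{proof}
The formulae for $x=(\phi_0,\psi_0)$ are those of Lemma \ref{dom} in the
original coordinates, with $\zeta_\psi=\xi_x$. So
$D(W_\Theta)=UD(\tilde W_\Theta)$. By \eqref{D},
$UT(x,\zeta)=y_x+L^*\xi_x=Wx$. Hence $W_\Theta=U\tilde W_\Theta U^*$, and
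Theorem \ref{skew} applies.

An element $x$ of $D(W)$ has $\zeta_\phi=0$ and $\xi_x=0$, so for it the
boundary condition is $\tau\phi=0$. Finally, the annihilator of
$\Ker L=\Ker\tau\times\H_1$ in $\X_{-1}$ is the closure of $\Ran L^*$. If
$\tau$ is onto, this range is closed and \eqref{sing} concludes the proof.
\end{proof}

\begin{remark}\label{compare}
Hypotheses H.1--H.4 are H4.1.1, H4.2.1, H3.0 and H3.1 of \cite{P3}.
Condition H4.3.1 there is H.5 imposed on $C_1$ and $C_2$ separately, and
the ambient space postulated in H3.2 is supplied by $\V$. Theorem
\ref{skew}, with Lemma \ref{dom}, is Theorem 4.8 of \cite{P3}. The cases
$C_2=0$ and $C_1=C_2=0$, with Theorem \ref{res}, are Theorems 4.7 and 3.4.
Three points in those statements need care.

(a) H3.1 is written as $\Ran\tau^*\cap\H_{-1}=\{0\}$, and the injectivity
of $\tau^*$ is tacit. Without it $\zeta_\psi$ is not determined by the
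state and $\tilde W_\Theta$ is not an operator, as $\tau=0$, $\Theta=1$
shows.

(b) In \cite{P3}, $\fh$ with the norm $\|\cdot\|_\Theta$ is treated as a
Hilbert space, although it is complete only when $\Theta$ has a bounded
inverse. Completing it loses nothing. By Theorem \ref{res} the resolvents
leave the dense subspace $\X_0\times\fh$ invariant. So if one requires
$\zeta_\phi\in\fh$, the operators $\lambda-W_\Theta$ are still bijective
onto the uncompleted space, and the smaller domain is a core.

(c) The density of $\Ker\tau\times\H_1$ is asserted in \cite{P3} with no
further condition on $\tau$. Example 2 shows that some condition is
necessary. The set $\N_\Theta$, on the other hand, is always dense.
\end{remark}

\section{The case $C_1=C_2=0$}
Here $B_C=|B|$, H.5 holds trivially and only $\tau$ enters the boundary
condition. We drop the subscript $C$ from $G_C$ and $G_C(\lambda)$. Then
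$\H_\Theta=\KB_1\oplus\H_0$, where $\KB_1$ is the space of
$\phi=\phi_0+G\zeta_\phi$, $\phi_0\in\HB_1$, completed as above in the
squared norm
$$
\mathcal Q_\Theta(\phi):=\|B\phi_0\|_0^2+\|\zeta_\phi\|_\Theta^2\,.
$$
Since $G-G(\lambda)$ takes values in $\HB_1$, one has
$$
\K_1:=(\HB_1+G\fh)\cap\H_0=\H_1+G(\lambda)\fh\,.
$$
Let $I:\K_1\subseteq\H_0\to\KB_1$ be the inclusion, and define
$N\phi:=-B^2\phi_0$ on
$$
D(N):=\{\phi\in\KB_1:\ \phi_0\in\HB_2\,,\ \tau\phi_0=\Theta\zeta_\phi\}\,.
$$
Theorem \ref{main} then says that
\begin{equation}\label{off}
W_\Theta(\phi,\psi)=(I\psi,\,N\phi)\,,\qquad D(W_\Theta)=D(N)\times\K_1\,,
\end{equation}
is skew-adjoint. This is \cite[Theorem 3.6]{P3}. Define $A_\Theta:=NI$, so
that $A_\Theta\phi=-B^2\phi_0$ on $D(A_\Theta)=D(N)\cap\K_1$.

\begin{theorem}
{\rm 1.} $A_\Theta$ is negative, injective and self-adjoint, and it agrees
with $-B^2$ on $\H_2\cap\Ker\tau$. The quadratic form of $-A_\Theta$ is
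$\mathcal Q_\Theta$, with domain $\K_1$. Moreover
$$
(\lambda^2-A_\Theta)^{-1}=R(\lambda)
+G(\lambda)\big(\Theta+\lambda^2\tau B^{-2}G(\lambda)\big)^{-1}
\tau R(\lambda)\,.
$$
{\rm 2.} The wave operator of $\ddot\phi=A_\Theta\phi$ is $W_\Theta$.
\end{theorem}
\begin{proof}
The skew-adjointness of \eqref{off} means that $I$ is closed and densely
defined and that $N=-I^*$. We use von Neumann's theorem and the polar
decomposition \cite[V.3.7, VI.2.7]{Ka}: for such an operator $I^*I$ is
self-adjoint and non-negative, $B_\Theta:=(I^*I)^{1/2}$ has domain $D(I)$,
and $I=VB_\Theta$ with $V$ an isometry of $\overline{\Ran B_\Theta}$ onto
$\overline{\Ran I}$.

1. Thus $-A_\Theta=I^*I$ is self-adjoint with form
$\|I\phi\|^2=\mathcal Q_\Theta(\phi)$, and it is injective because $I$ is.
On $\H_2\cap\Ker\tau$ one has $\phi=\phi_0$. By \eqref{off}, the second
component of $(\lambda-W_\Theta)^{-1}(0,f)$ is
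$\lambda(\lambda^2-A_\Theta)^{-1}f$. By Theorem \ref{res} it is also
$$
\lambda R(\lambda)f-G(\lambda)\Gamma_\Theta(\lambda)^{-1}\tau R(\lambda)f\,,
$$
and $-\lambda\Gamma_\Theta(\lambda)=\Theta+\lambda^2\tau B^{-2}G(\lambda)$.

2. If $N\phi=0$, then $\phi_0=0$ and $\Theta\zeta_\phi=0$, so $\phi=0$.
Hence $I$ has dense range and $V:\H_0\to\KB_1$ is unitary. Therefore
$\KB_1$ is the completion of $D(B_\Theta)$ in the norm
$\|B_\Theta\cdot\|_0$, the map $V^*$ is the extension of $B_\Theta$ to it,
and $N=-B_\Theta V^*$, domains included. So \eqref{off} is the wave
operator of Section 2 with $B_\Theta$ in place of $B$.
\end{proof}

\section{Examples}
Let $\H_0=L^2(\RE^3)$ and $B=(-\Delta)^{1/2}$. Then $\HB_2$ embeds
continuously into the bounded continuous functions. For
$\chi\in C_c^\infty(\RE^3)$ with $\chi(0)=1$, the functions
$\chi_{y,\epsilon}:=\chi((\cdot-y)/\epsilon)$ tend to $0$ in $\H_1$ as
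$\epsilon\downarrow0$.
\smallskip\p
{\it -- Example 1.} As in \cite[Example 3]{P3}, take
$C_1=C_2=v\cdot\nabla$ with $|v|<1$, $\tau\phi=\phi(0)$, $\Theta>0$ and
$J_\nu=(\nu B)^{-1}\sin\nu B$. Then $\tau J_\nu\phi$ is the mean of $\phi$
over the sphere of radius $\nu$ about the origin. Hypotheses H.1--H.3 are
clear, and H.4 follows by testing with $\chi_{0,\epsilon}$.

For H.5 put $h:=(1+B_C^2)^{-1}\sigma^*1$ and $s:=[Ch,B_Ch]$. Then
$Ws=L^*1-[h,0]$, so $\D=\X_1+\mathbb Cs$. The function $h$ is even, hence
the field component $B_C^{-1}Ch$ of $s$ is odd and all these means vanish.
Thus $\bar Ls=0$, and H.5 holds.
\smallskip\p
{\it -- Example 2.} Take $C_1=C_2=0$, $\fh=\ell^2$, $\Theta=1$ and
$\tau\phi=(2^{-n}\phi(y_n))_{n\ge1}$, where the points $y_n$ are distinct
and dense in the unit sphere. Only H.4 needs checking. By dominated
convergence $\la\tau\chi_{y_n,\epsilon},\xi\ra\to2^{-n}\xi_n$, so
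$\tau^*\xi\in\H_{-1}$ forces $\xi=0$. Thus $W_\Theta$ is skew-adjoint.

Here $\Ker\tau$ consists of the functions in $\HB_2$ that vanish on the
sphere. Its intersection with $\H_2$ is dense in $\H_0$. But $\Ker\tau$ is
not dense in $\HB_1$, where the trace on the sphere is continuous and
non-zero.

\end{document}
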